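# A short proof of the two escape rates theorem for quantum graphs with a shrinking core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Borisov, King and Royer showed that on a metric graph with infinite leads and a core of size $\varepsilon$, negative eigenvalues of the Laplacian escape to $-\infty$ only at the rates $\varepsilon^{-1}$ and $\varepsilon^{-2/3}$. Their proof rests on Dencker's Hermitian preparation theorem. We prove the whole theorem (rates, counts, leading coefficients and meromorphy of the branches) by one diagonal rescaling and one application of Rellich's classical theorem. The proof also describes the bounded negative eigenvalues, and it supplies a factor missing from the stated coefficients of the $\varepsilon^{-2/3}$ family.

## 1. The theorem

Consider a metric graph with $m_0\ge1$ short edges $[0,\varepsilon r_e]$, where the $r_e>0$ are fixed, and $m_1\ge 0$ leads $[0,\infty)$. Put $m=2m_0+m_1$. For a function $f$ that is $H^2$ on each edge, let $F,F'\in\mathbb C^m$ list its values and inward derivatives at the edge ends. Let $H_\varepsilon$ be the operator $-d^2/dx^2$ with vertex conditions
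$$
F\in\operatorname{Ran}Q,\qquad QF'=\Theta F .
$$
Here $Q$ is an orthogonal projection in $\mathbb C^m$ and $\Theta$ is self-adjoint on $\operatorname{Ran}Q$, both independent of $\varepsilon$. All self-adjoint vertex conditions have this form [10].

We follow the notation of [4] closely. Let $u_e^\pm\in\mathbb C^m$ equal $(1,\pm1)/\sqrt2$ at the two ends of the short edge $e$ and zero elsewhere. Then $\mathbb C^m=\mathcal L_1\oplus\mathcal L_2\oplus\mathcal L_3$, where $\mathcal L_1$ is spanned by the $u_e^+$, $\mathcal L_2$ by the lead coordinates, and $\mathcal L_3$ by the $u_e^-$. Define mutually orthogonal spaces $X_1,X_2,X_3$ by
$$
X_1=\operatorname{Ran}Q\cap\mathcal L_1,\qquad
X_1\oplus X_2=\operatorname{Ran}Q\cap(\mathcal L_1\oplus\mathcal L_2),\qquad
X_1\oplus X_2\oplus X_3=\operatorname{Ran}Q .
$$
Let the columns of $V_i$ be an orthonormal basis of $X_i$. Let $R=\sum_e\frac{r_e}{2}u_e^+(u_e^+)^*$, and let $P$ be the orthogonal projection onto $\mathcal L_2$. Put
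$$
\Theta_1=V_1^*\Theta V_1,\qquad \Theta_{21}=V_2^*\Theta V_1,\qquad L_1=V_1^*RV_1,\qquad K=V_2^*PV_2 .
$$
We have $L_1>0$ because $X_1\subseteq\mathcal L_1$. We have $K>0$ because a vector of $X_2$ annihilated by $P$ lies in $X_1$, and so is zero. Finally, let the columns of $W$ be an orthonormal basis of $\ker\Theta_1$, and put
$$
L_2=W^*L_1W,\qquad \Xi_K=W^*\Theta_{21}^*K^{-1}\Theta_{21}W .
$$
Blocks of size zero are omitted throughout. We write $n_\pm$ for the number of positive or negative eigenvalues. All eigenvalues are counted with multiplicity.

**Theorem.** *For all sufficiently small $\varepsilon>0$, the negative eigenvalues of $H_\varepsilon$ are given by the following finitely many branches. In each formula, $h$ is a function, depending on the branch, that is holomorphic near $0$ with $h(0)=1$.*

*(i) There are $n_1=n_-(\Theta_1)$ branches*
$$\lambda=-a\,\varepsilon^{-1}h(\varepsilon^{1/2}),$$
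*where $a$ runs over the positive eigenvalues of $-L_1^{-1/2}\Theta_1L_1^{-1/2}$.*

*(ii) There are $n_2=\dim\ker\Theta_1-\dim(\ker\Theta_1\cap\ker\Theta_{21})=n_+(\Xi_K)$ branches*
$$\lambda=-c^{2/3}\varepsilon^{-2/3}h(\varepsilon^{1/3}),$$
*where $c$ runs over the positive eigenvalues of $L_2^{-1/2}\,\Xi_K\,L_2^{-1/2}$.*

*(iii) Every other branch is bounded. It has the form $-a\,h(\varepsilon^{1/2})$ or $-a\,\varepsilon^2h(\varepsilon)$ with $a>0$.*

In particular, the branches in (i) and (ii) are meromorphic in $\varepsilon^{1/2}$ and $\varepsilon^{1/3}$ respectively, with a double pole at $0$. Their leading terms have relative errors $O(\varepsilon^{1/2})$ and $O(\varepsilon^{1/3})$.

## 2. Previous results and what is new

The lower bound $\lambda\ge-C/\varepsilon$ is due to Kuchment [10]; see also Kostrykin and Schrader [9]. For graphs without leads, Berkolaiko and Colin de Verdière [3] showed that $\varepsilon^{-1}$ is the only rate of escape to $-\infty$. Berkolaiko, Borisov and King [2] found the rate $\varepsilon^{-2/3}$ on a graph with two edges.

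The general result is due to Berkolaiko, Borisov, King and Royer [4, Theorem 2.2]. It consists of (i), (ii) and the absence of other escaping eigenvalues, up to the correction described below. To my knowledge theirs is the only proof.

That proof studies a matrix function that is nonlinear in both variables $s=\varepsilon\kappa$ and $t=1/\kappa$, where $\lambda=-\kappa^2$. It takes three Schur complements and twice applies an "implicit Rellich theorem". The latter is deduced from Dencker's preparation theorem [5] together with the theorems of Rellich and Ostrowski. A separate structural argument excludes further rates.

This paper contributes the following.

1. **A simpler proof.** It uses no preparation theorem, implicit Rellich theorem, Newton–Puiseux theorem or Schur complement. No result of [4] is assumed.
2. **A correction.** In [4], part (ii) is stated without the factor $K^{-1}$. This does not affect the rates or counts, but it makes the coefficients wrong in general. Section 4 gives a counterexample. It also shows that our statement coincides with that of [4] whenever the latter is true.
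3. **The form of the bounded branches in (iii),** which needs no extra work.

The idea is that for fixed $s$ the eigenvalue equation is *linear* in $\varepsilon$, so one should solve it for $\varepsilon$. In the variable $z=\sqrt s$ it splits into scalar equations $\kappa=\mu_j(z)/z^2$ with $\mu_j$ holomorphic at $0$. Escape requires $\mu_j$ to vanish to order less than $2$. The orders $0$ and $1$ give the two rates.

Solving for a coupling constant and then inverting is the Birman–Schwinger method, as used at thresholds by Klaus and Simon [8]. The view of $\varepsilon$ as a coupling constant appears in [2, 3]. Diagonal rescaling by powers of a root of the parameter is familiar from Lidskii's perturbation theory [11]. Step 1 below is standard [1, 6, 9], and its arrangement by the spaces $\mathcal L_i$ and $X_i$ comes from [4].

Beyond elementary linear algebra and complex analysis, we use only the following textbook result, which [4] also uses.

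**Rellich's theorem** [7, Theorem II.6.1 and §II.6.2]. *Let $M(z)$ be a $d\times d$ matrix function, holomorphic near $0$ and Hermitian for real $z$. Then there are scalar functions $\mu_1,\dots,\mu_d$ and vector functions $y_1,\dots,y_d$, holomorphic near $0$, such that $My_j=\mu_jy_j$. For real $z$ the $\mu_j(z)$ are real and the $y_j(z)$ form an orthonormal basis.*

## 3. Proof of the theorem

### Step 1. The matrix equation

Let $\kappa>0$ and $s=\varepsilon\kappa$. On an edge of length $\ell$, the solutions of $f''=\kappa^2f$ are spanned by $\cosh\kappa(x-\ell/2)$ and $\sinh\kappa(x-\ell/2)$. On a lead, the square integrable solutions are the multiples of $\exp(-\kappa x)$. Hence each $F\in\mathbb C^m$ is the vector of boundary values of exactly one square integrable solution. Differentiating these functions gives
$$
-\varepsilon F'=\big(s^2J_1(s)+sJ_2(s)+J_3(s)\big)F,
$$
where
$$
J_1(s)=\sum_e\frac{\tanh(sr_e/2)}{s}\,u_e^+(u_e^+)^*,\qquad J_2(s)=P,\qquad
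J_3(s)=\sum_e s\coth(sr_e/2)\,u_e^-(u_e^-)^* .
$$
Each $J_k$ is holomorphic near $0$ and Hermitian for real $s$. Also $J_k(0)$ is positive definite on $\mathcal L_k$, and $J_1(0)=R$.

Put $V=(V_1\ V_2\ V_3)$, $\Theta_V=V^*\Theta V$ and $\Lambda(s)=V^*(s^2J_1+sJ_2+J_3)V$. The vertex conditions say that $F=V\xi$ with
$$
\big(\varepsilon\Theta_V+\Lambda(s)\big)\xi=0. \tag{1}
$$
So the multiplicity of $-\kappa^2$ as an eigenvalue of $H_\varepsilon$ is the dimension of the solution space of (1).

Let $r=\min_e r_e$. Since $\tanh\le1\le\coth$ on $(0,\infty)$, we have $\Lambda(s)\ge s\tanh(sr/2)\,I$. A nonzero solution of (1) therefore forces
$$
s\tanh(sr/2)\le\varepsilon\|\Theta\|. \tag{2}
$$
Thus $s\to0$ as $\varepsilon\to0$, uniformly over all negative eigenvalues.

### Step 2. Rescaling and diagonalization

Write $s=z^2$. In block form with respect to $X_1\oplus X_2\oplus X_3$, set
$$
D(z)=\operatorname{diag}(I,zI,z^2I),\qquad T(z)=D(z)\Theta_VD(z),\qquad N(z)=z^{-4}D(z)\Lambda(z^2)D(z).
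$$
Since $X_i\perp\mathcal L_k$ for $k>i$, the $(i,l)$ block of $N(z)$ is
$$
\sum_{k\le\min(i,l)}z^{\,i+l-2k}\;V_i^*J_k(z^2)V_l .
$$
Every exponent is nonnegative, and it is zero only when $i=l=k$. So $N$ is holomorphic at $0$, and
$$
N(0)=\operatorname{diag}(L_1,K,L_3),\qquad L_3:=V_3^*J_3(0)V_3 .
$$
Here $L_3>0$, because a vector of $X_3$ orthogonal to $\mathcal L_3$ lies in $X_1\oplus X_2$, and so is zero. Thus $N(0)>0$. The principal inverse square root $N(z)^{-1/2}$ is therefore holomorphic near $0$ and Hermitian for real $z$.

Apply Rellich's theorem to $M=-N^{-1/2}TN^{-1/2}$ and put $v_j=N^{-1/2}y_j$. For $z$ near $0$, the vectors $v_j(z)$ form a basis and
$$
\big(T(z)+\mu_j(z)N(z)\big)v_j(z)=0. \tag{3}
$$
The matrix $D\big(\varepsilon\Theta_V+\Lambda(z^2)\big)D=\varepsilon T+z^4N$ sends $v_j$ to $(z^4-\varepsilon\mu_j)Nv_j$. By Step 1, for small $z>0$ the multiplicity of $\lambda=-z^4/\varepsilon^2$ as an eigenvalue of $H_\varepsilon$ is the number of indices $j$ such that
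$$
\varepsilon\,\mu_j(z)=z^4. \tag{4}
$$

### Step 3. The rates

Fix a sufficiently small $\delta>0$. By (2), once $\varepsilon$ is small, every negative eigenvalue has $z\in(0,\delta)$. We solve (4) on this interval for each $j$.

If $\mu_j\equiv0$, there is no solution. Otherwise write
$$
\mu_j(z)=b\,z^pg(z),\qquad b\in\mathbb R\setminus\{0\},\qquad p\in\{0,1,2,\dots\},
$$
with $g$ holomorphic and $g(0)=1$. Then (4) reads $b\varepsilon=z^{4-p}/g(z)$. If $b<0$ or $p\ge4$, this has no solution in $(0,\delta)$ for small $\varepsilon$.

If $b>0$ and $q:=4-p\ge1$, it is equivalent to
$$
z\,g(z)^{-1/q}=w,\qquad w:=(b\varepsilon)^{1/q}.
$$
The left side is holomorphic, vanishes at $0$ and has derivative $1$ there. So it is strictly increasing on $[0,\delta]$ and has a holomorphic local inverse $\psi(w)=w+O(w^2)$. Hence the index $j$ contributes exactly one eigenvalue for small $\varepsilon$, namely
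$$
\lambda=-\frac{\psi(w)^4}{\varepsilon^2}=-b^{4/q}\,\varepsilon^{4/q-2}\left(\frac{\psi(w)}{w}\right)^4. \tag{5}
$$
The last factor is holomorphic in $\varepsilon^{1/q}$ and equals $1$ at $0$. For $p=0,1,2,3$ the leading term of (5) is, respectively,
$$
-b\,\varepsilon^{-1},\qquad -b^{4/3}\varepsilon^{-2/3},\qquad -b^2,\qquad -b^4\varepsilon^2 .
$$
So there are only two rates of escape, and the remaining branches are as in (iii).

### Step 4. The counts and coefficients

For $p=0$ we have $b=\mu_j(0)$, and for $p=1$ we have $b=\mu_j'(0)$. We compute these numbers from
$$
T(0)=\operatorname{diag}(\Theta_1,0,0),\qquad
T'(0)=\begin{pmatrix}0&\Theta_{21}^*&0\\ \Theta_{21}&0&0\\0&0&0\end{pmatrix}.
$$

The $\mu_j(0)$ are the eigenvalues of $M(0)=\operatorname{diag}(-L_1^{-1/2}\Theta_1L_1^{-1/2},0,0)$. By Sylvester's law of inertia, $n_-(\Theta_1)$ of them are positive. This gives the count and the coefficients in (i).

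Now consider the indices $j$ with $\mu_j(0)=0$. By (3), their vectors $v_j(0)$ form a basis of $\ker T(0)$. So do the columns of
$$
E=\operatorname{diag}\big(WL_2^{-1/2},\,K^{-1/2},\,L_3^{-1/2}\big).
$$
Thus $v_j(0)=E\eta_j$, where the $\eta_j$ form a basis of the domain of $E$. Differentiate (3) at $0$ and multiply on the left by $E^*$. Since $E^*T(0)=0$ and $E^*N(0)E=I$, we obtain
$$
-\mu_j'(0)\,\eta_j=E^*T'(0)E\,\eta_j=\begin{pmatrix}0&B^*&0\\ B&0&0\\0&0&0\end{pmatrix}\eta_j,
\qquad B=K^{-1/2}\Theta_{21}WL_2^{-1/2}.
$$
The nonzero eigenvalues of this block matrix are $\pm\sqrt c$, where $c$ runs over the positive eigenvalues of $B^*B=L_2^{-1/2}\Xi_KL_2^{-1/2}$. So the indices with $p=1$ and $b>0$ correspond exactly to the values $b=\sqrt c$, and then $b^{4/3}=c^{2/3}$. Their number is
$$
n_+(\Xi_K)=\operatorname{rank}(\Theta_{21}W)=\dim\ker\Theta_1-\dim(\ker\Theta_1\cap\ker\Theta_{21}).
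$$
Together with (5) for $q=3$, this proves (ii).

### Step 5. The first family is a series in $\varepsilon^{1/2}$

For $p=0$, formula (5) is a series in $w=(b\varepsilon)^{1/4}$. It suffices to show that $\mu_j$ is even. Indeed, $z\,g(z)^{-1/4}$ and its inverse $\psi$ are then odd, so $\psi(w)/w$ is holomorphic in $w^2=(b\varepsilon)^{1/2}$.

Let $z\neq0$ be small and purely imaginary, and put $\xi=D(z)v_j(z)$. Multiplying (3) on the left by $\xi^*D(z)^{-1}$ gives
$$
\xi^*\Theta_V\xi=-\mu_j(z)\,z^{-4}\,\xi^*\Lambda(z^2)\xi .
$$
Since $z^2$ is real, both $\xi^*\Theta_V\xi$ and $z^{-4}\xi^*\Lambda(z^2)\xi$ are real. The former is nonzero, because as $z\to0$ it tends to $v_j(0)^*T(0)v_j(0)=-\mu_j(0)\ne0$. Hence $\mu_j(z)$ is real.

So $\mu_j$ is real on both the real and the imaginary axis near $0$. Its odd Taylor coefficients are then both real and purely imaginary, so they vanish. This completes (i) and the proof of the theorem. $\qquad\blacksquare$

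## 4. The factor $K^{-1}$ is necessary

In [4, Theorem 2.2(ii)], the matrix $\Xi=W^*\Theta_{21}^*\Theta_{21}W$ stands in place of $\Xi_K$. The discrepancy arises in the proof of [4, Proposition 7.1]. There the middle diagonal block of the matrix in (1) is taken to be $s(I+o(1))$, whereas it is $s(K+o(1))$.

The matrices $\Xi$ and $\Xi_K$ are nonnegative and have the same rank, so $n_2=n_+(\Xi)$ as stated in [4]. Since $0<K\le I$, we have $\Xi_K\ge\Xi$. Comparing the traces of $L_2^{-1/2}\Xi_KL_2^{-1/2}$ and $L_2^{-1/2}\Xi L_2^{-1/2}$ shows that the two lists of coefficients agree if and only if $\Xi_K=\Xi$. This holds whenever $X_2\subseteq\mathcal L_2$. In particular it holds for $Q=I$, which is the case in the examples of [4]. It fails in the following example.

**Example.** Take two short edges with $r_1=r_2=2$ and one lead. List the ends of the first edge, then those of the second, then the lead. Let $\operatorname{Ran}Q$ be spanned by
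$$
V_1=\tfrac1{\sqrt2}(1,1,0,0,0)^T,\qquad V_2=\tfrac1{\sqrt3}(0,0,1,1,1)^T,
$$
and let $\Theta$ interchange $V_1$ and $V_2$. These vectors span $X_1$ and $X_2$, and
$$
\Theta_1=0,\qquad \Theta_{21}=L_1=L_2=\Xi=1,\qquad K=\tfrac13,\qquad \Xi_K=3 .
$$

We find the eigenvalue directly. Put $\tau=\tanh(\varepsilon\kappa)$. The solution with $F=\alpha V_1+\beta V_2$ has inward derivative equal to $-\kappa\tau$ times its value at each end of a short edge, and to $-\kappa$ times its value at the end of the lead. The vertex conditions $V_1^*F'=\beta$ and $V_2^*F'=\alpha$ become
$$
-\kappa\tau\,\alpha=\beta,\qquad -\tfrac13\kappa(1+2\tau)\,\beta=\alpha .
$$
They have a nonzero solution exactly when
$$
\kappa^2\tau(1+2\tau)=3 .
$$
The left side increases from $0$ to $\infty$, so there is exactly one root $\kappa>0$. It satisfies $(\varepsilon\kappa)^2\tanh(\varepsilon\kappa)\le3\varepsilon^2$. Hence $\varepsilon\kappa\to0$, and the equation gives $\varepsilon\kappa^3\to3$. Therefore
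$$
\lambda\sim-3^{2/3}\varepsilon^{-2/3}.
$$
This agrees with part (ii) above, whereas the formula with $\Xi$ would give $\lambda\sim-\varepsilon^{-2/3}$.
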